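\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\medskip}

\title{TIER: The Memory Cost of Variance Reduction\\ in Distributed and Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimizing an average of $N$ nonconvex $L$-smooth functions plus a convex regularizer when, at each step, one randomly activated agent evaluates its function at one point. The variance-reduced methods for this protocol (SAG, SAGA, NESTT) keep a table of $N$ past gradients. We determine what the table buys. With room for $m\le N$ vectors and initial gap $\Delta$, the number of gradient evaluations needed to bring the squared gradient below $\epsilon$ is $\widetilde\Theta(N+NL\Delta/(\sqrt m\,\epsilon))$. The upper bound is attained by a method with a tiered table, and for $m=N$ it improves the best rate known in this protocol from $N^{2/3}$ to the optimal $\sqrt N$. The lower bound holds for every randomized method with $md$ bits of memory, in every dimension $d$ above a polylogarithm. For strongly convex sums with condition number $\kappa\le N$, we show that $\widetilde\Theta(\kappa)$ vectors are necessary and sufficient to match the $\widetilde{\mathcal O}(N)$ complexity of SAGA.
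\end{abstract}

\section{Introduction}
We study the composite finite-sum problem
\begin{equation}\label{eq:prob}
\min_{z\in\R^d}\quad f(z):=g(z)+g_0(z)+h(z),\qquad g(z):=\frac1N\sum_{i=1}^N g_i(z),
\end{equation}
where $g_0,\dots,g_N$ are smooth and possibly nonconvex, and $h$ is closed and convex, so that it may encode a constraint.

Hajinezhad, Hong, Zhao and Wang \cite{nestt} solve \eqref{eq:prob} on a star network. The center knows $g_0$ and $h$, and agent $i$ knows $g_i$. Agents wake up at random, one at a time. In their method NESTT-G, the active agent evaluates one gradient at the point broadcast by the center. They observed that the dual variables of this method record past gradients, which makes it a relative of SAG \cite{sag} and SAGA \cite{saga}. All three methods store $N$ vectors. A second family, including SVRG \cite{svrg}, SPIDER \cite{spider} and PAGE \cite{page}, stores only a few vectors, but evaluates each sampled function at two points.

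Two questions follow. Is one of these two prices unavoidable, or can the table be compressed away? And can a method that evaluates once be as fast as one that evaluates twice? For nonconvex problems, we answer both up to logarithmic factors.

\medskip\noindent{\bf Our Contributions.} Call a method {\it one-sample} if it makes one evaluation per random activation, and write $K:=L\Delta/\epsilon$.

First, we propose a one-sample method with a TIERed table (TIER). It stores $\mathcal O(m)$ vectors, evaluates gradients only at the current iterate, and reaches an $\epsilon$-stationary point in $\widetilde{\mathcal O}(N+NK/\sqrt m)$ evaluations. For $m=N$ this is $\widetilde{\mathcal O}(N+\sqrt NK)$. The best one-sample bound we know of is $\mathcal O(N+N^{2/3}K)$ \cite{reddi}.

Second, and this is the main result, we prove that every one-sample method with $md$ bits of memory needs $\widetilde\Omega(N+NK/\sqrt m)$ evaluations. No restriction is placed on how the bits are used or on the amount of computation. In particular, the rate $\sqrt NK$ requires $\widetilde\Omega(Nd)$ bits. No quantization, sketch or clustering of the table avoids this in the worst case.

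Third, we show that the table is also needed in the strongly convex setting for which SAG and SAGA were designed. When the condition number is $N$, their complexity cannot be matched with $N^{0.99}d$ bits.

To our knowledge these are the first memory lower bounds for variance reduction. They rest on an inequality for streams in which the same masked data are revisited at random (Lemma \ref{lem:window}), and on a hard nonconvex function whose hidden directions are arranged in a tree.

\medskip\noindent{\bf Related Work.} Without restrictions on memory or sampling, the complexity of smooth nonconvex finite sums is $\Theta(N+\sqrt NK)$. The upper bound is in \cite{spider,page}. The lower bound under individual smoothness is due to Peng, Tang and Jia \cite{ptj}, and we borrow their idea of spreading a hidden direction weakly over all components. The nested gradient estimator in TIER is that of Zhou, Xu and Gu \cite{snvrg}, who use two evaluations per sample. Our contribution there is to realize it with one. Ways of shrinking the SAGA table were proposed in \cite{hofmann,jacsketch}, and \cite{adjl} studies what is lost when the indices are hidden.

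Memory lower bounds are known for nonsmooth convex optimization \cite{mssv} and for streaming regression \cite{ssv}. They concern memory between $d$ and $d^2$, not its growth with $N$. The difficulty of exploiting repetitions with little memory is familiar from the streaming switching lemma \cite{dinur}. Our use of a score function follows \cite{bho}, and our recursion over the number of revealed agents resembles the hierarchy in \cite{lacker}. The hard instances use the soft projection of \cite{cdhs}, the dead zones of \cite{ws}, and a wall as in \cite{bjlls}.

\medskip\noindent{\bf Preliminaries.} The nonconvex results are stated under the following assumption.
\begin{enumerate}
\item[A-(a)] The function $h$ is proper, closed and convex, and $f(z^0)-\inf f\le\Delta$.
\item[A-(b)] Each of $g_0,\dots,g_N$ has an $L$-Lipschitz gradient.
\end{enumerate}
For a stepsize $\beta>0$, let $\tilde\nabla f(z):=\beta^{-1}\big(z-\prox_{\beta h}(z-\beta\nabla(g+g_0)(z))\big)$. As in \cite{nestt}, $z$ is {\it $\epsilon$-stationary} if $\|\tilde\nabla f(z)\|^2\le\epsilon$. When $h=0$ this means $\|\nabla f(z)\|^2\le\epsilon$. We write $C,c$ for positive absolute constants. A tilde hides powers of $\log(NdK)$, or of $\log N$ in the strongly convex results.

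\begin{definition}\label{def:model}
A {\it one-sample method with $S$ bits} runs for $Q$ steps. At step $s$, an agent $i_s$ is drawn independently from a fixed distribution $(p_i)$. The method chooses a point $z_s\in\R^d$, receives $g_{i_s}(z_s)$ and $\nabla g_{i_s}(z_s)$, and overwrites a state in $\{0,1\}^S$. The queries and the output are arbitrary measurable functions of the current state, of all indices drawn so far, and of a random seed. The new state may also depend on the latest reply.
\end{definition}
The state includes anything that the agents store locally. The seed and the history of indices are free of charge. Our algorithms use $p_i=1/N$, and keep only $\mathcal O(N)$ indices and flags from that history.

\section{The TIER Algorithm}
\noindent{\bf Algorithm Description.} A stored gradient becomes useful when its agent returns, because the center then learns how that gradient has changed. SAGA and NESTT-G give all such differences the same weight, whatever their age. TIER sorts them by age. Tier $j$ of the table measures the change of $\nabla g$ over $2^j$ iterations, and does so with $4^j$ returning agents.

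Fix $1\le m\le N$, and set
\[
J:=\lfloor\log_4m\rfloor,\qquad \beta:=\frac1{8L\sqrt{J+1}}.
\]
Let $j(r)$ be the largest $j\le J$ such that $2^j$ divides $r$. Tier $j<J$ consists of a set $A_j$ of agents, their stored gradients $\lambda_{j,i}$, and a stored estimate $\bar v_j$ of $\nabla g$. The method is given in Algorithm \ref{alg}. Note that the tier read at iteration $r$ was filled at iteration $r-2^{j(r)}$.

\begin{algorithm}[t]
\caption{TIER}\label{alg}
\begin{algorithmic}[1]
\FOR{$r=0$ {\bf to} $\bar r-1$}
\STATE Broadcast $z^r$. Each activated agent $i$ reports $\nabla g_i(z^r)$. Put $j=j(r)$.
\IF{$j=J$}
\STATE Accumulate one report from every agent, and set $v^r=\nabla g(z^r)$.
\ELSE
\STATE Wait for $4^j$ reports from agents in $A_j$, counting repetitions. Summing over them, set
\[v^r=\bar v_j+4^{-j}\sum\big(\nabla g_i(z^r)-\lambda_{j,i}\big).\]
\ENDIF
\FOR{$l=0$ {\bf to} $j-1$}
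\STATE Let $A_l$ be the next $2^{J+l-1}$ distinct agents to report. Store $\lambda_{l,i}=\nabla g_i(z^r)$ and $\bar v_l=v^r$.
\ENDFOR
\STATE $z^{r+1}=\prox_{\beta h}\big(z^r-\beta(v^r+\nabla g_0(z^r))\big)$.
\ENDFOR
\STATE {\bf Output:} $z^{\hat r}$, with $\hat r$ uniform on $\{0,\dots,\bar r-1\}$ and drawn in advance.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence Analysis}
Each tier contributes the same amount to the error of the estimator.
\begin{lemma}\label{lem:var}
Suppose Assumption A holds. Then
\[
\sum_{r<\bar r}\E\|v^r-\nabla g(z^r)\|^2\le 2JL^2\sum_{r<\bar r}\E\|z^{r+1}-z^r\|^2 .
\]
\end{lemma}

\begin{theorem}\label{thm:upper}
Suppose Assumption A holds, and let $\bar r=\lceil260\Delta/(\beta\epsilon)\rceil$. Then TIER stores $m/2+\mathcal O(\log 2m)$ vectors, its output satisfies $\E\|\tilde\nabla f(z^{\hat r})\|^2\le\epsilon/10$, and its expected number of gradient evaluations is
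\[
\mathcal O\Big(N\log(2N)\Big(1+\frac{K\sqrt{\log 2m}}{\sqrt m}\Big)\Big).
\]
Further, let $G\ge\max_{0\le i\le N}\|\nabla g_i(z^0)\|$. With $\mathcal O\big(\log(2+NdK+G/\sqrt\epsilon)\big)$ bits per coordinate, and a fixed number of evaluations of the above order, TIER finds an $\epsilon$-stationary point with probability at least $2/3$.
\end{theorem}
The last statement places TIER in the model of Definition \ref{def:model}, so that it can be compared with the lower bound.

\subsection{Linear Convergence}
For the strongly convex case we assume the following.
\begin{enumerate}
\item[B-(a)] We have $g_0=h=0$.
\item[B-(b)] Each $g_i$ is $\mu$-strongly convex and $L$-smooth, with $L/\mu\le\kappa\le N$.
\end{enumerate}
Here SAGA reduces the gap by a factor $\varepsilon$ in $\widetilde{\mathcal O}(N\log(1/\varepsilon))$ evaluations. A single tier of size $\mathcal O(\kappa)$ does the same.
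\begin{proposition}\label{prop:cvx}
Suppose Assumption B holds. There is a one-sample method storing $\mathcal O(\kappa)$ real vectors whose output satisfies $\E f(z)-f^*\le\varepsilon(f(z^0)-f^*)$ after $\mathcal O(N\log^2(2N)\log(2/\varepsilon))$ evaluations in expectation.
\end{proposition}

\section{The Lower Bounds}
\subsection{Description of the Hard Instances}
Both lower bounds use instances of one form. Let $N=2P$ be even and the activation uniform. The general case is reduced to this one in Appendix \ref{app:red}. For stages $t=1,\dots,T$ and $i=1,\dots,P$, draw independently
\[
u_t,\ \xi_{it}\sim\mathcal N(0,I_n/n),\qquad \omega_i\sim\mathcal N(0,\Gamma^2I_{d+1}),
\]
and put $v_{it}:=u_t+\sqrt b\,\xi_{it}$. We call $u_t$ the {\it key} of stage $t$, and $(u_t,(\xi_{it})_i)$ its {\it data}. The $N$ components are
\begin{equation}\label{eq:form}
g_{i,\pm}(z)=G_0(z)+G_i(z)\pm\ip{\omega_i}{(z,1)},\qquad i=1,\dots,P,
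\end{equation}
where $G_0$ is deterministic and $G_i$ is built from the data. The {\it masks} $\omega_i$ cancel in the average and do not affect smoothness. Their role is to make a reply useless unless something is remembered about the same mask. Indeed, a reply is equivalent to $\omega_i\pm\psi(i,z)$, where
\[
\psi(i,z):=\big(\nabla G_i(z),\ G_i(z)-\ip{\nabla G_i(z)}{z}\big).
\]
The instances reveal their keys in order. To express this, fix $\chi\in\{0,1\}$ and maps $\rho_t:\R^d\to\R^n$ with $\|\rho_t\|\le R$, where $R\ge1$.
\begin{enumerate}
\item[C-(a)] For each $t$ there is a function $\psi_t(i,z)$, determined by $v_{it}$ and the data of the stages before $t$, such that $\psi(i,z)=\psi_t(i,z)$ whenever
\[
|\ip{u_s}{\rho_s(z)}|\le1\ \text{ for all }s\ge t,\qquad \chi|\ip{v_{is}}{\rho_s(z)}|\le1\ \text{ for all }s>t .
\]
\item[C-(b)] $\E\sup_{t,i,z}\|\psi_t(i,z)\|^2\le\Psi^2$, and $\Gamma=2P\Psi\sqrt{d+1}$.
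\end{enumerate}

\subsection{Complexity Analysis}
A method holding $m$ gradients sees about $km/P$ of their owners return in $k$ steps. The next lemma says that for $k\le P/8$, no other use of memory does substantially better. The restriction on $k$ is needed: over $P\log P$ steps, one running sum cancels all the masks. Mutual information is in nats.

\begin{lemma}\label{lem:window}
Let $W_i=(\xi_i,\omega_i)$, $i\le P$, be distributed as above, with $P\ge8$ and $\Gamma\ge2P\Psi\sqrt{d+1}$. Let $k\le P/8$, and let $V_0,\dots,V_k$ be random variables such that:
\begin{enumerate}
\item[(a)] $I(W;V_s)\le B$ for all $s$.
\item[(b)] $V_{s+1}$ is a function of $V_s$, of an index $i$ that is uniform and independent of $(W,V_s)$, and of $Y=\omega_i+\phi_s(V_s,i,\xi_i)$, where $\E\max_i\|\phi_s(V_s,i,\xi_i)\|^2\le\Psi^2$.
\item[(c)] $V_0$ is a function of $(X,\xi_{i_0})$, where $X$ is independent of $(\xi_i)_i$ and determines $i_0$ and $(\omega_i)_i$.
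\end{enumerate}
Then
\[
\E\Big\|\E\Big[\sum_{i=1}^P\xi_i\,\Big|\,V_k\Big]\Big\|^2\le25+\frac{100\,k(B+1)}{nP}.
\]
\end{lemma}
It follows that most keys cost $k$ steps each.
\begin{lemma}\label{lem:chain}
Suppose Assumption C holds and $S\ge n\ge C(1+\chi b)R^2\ln(NT)$. Let the integer $k\ge1$ satisfy either $k=1$, or
\[
k\le N/16\qquad\text{and}\qquad b\ge CR^2\Big(1+\frac{kS}{nN}\Big).
\]
If a one-sample method with $S$ bits makes at most $kT/2-1$ steps, then with probability at least $0.89$ its output $z$ satisfies $|\ip{u_T}{\rho_T(z)}|\le1$.
\end{lemma}
The condition on $b$ involves $R^2/n$, so a tight bound needs $R$ small and $n$ close to $d$. In the usual chain constructions $R$ grows like $\sqrt T$, because the iterate retains every key. We use instead a function that rewards the method for discarding keys, so that only $\mathcal O(\log T)$ are needed at a time. This gives the main theorem.

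\begin{theorem}\label{thm:lower}
Let $N\ge4$, $1\le m\le N$ and $K\ge2$. Put $\ell=\lceil\log_2(NK)\rceil+C$, and let $d\ge\ell^{12}$. Suppose a one-sample method with $md$ bits, under any fixed activation distribution, finds an $\epsilon$-stationary point with probability at least $2/3$ on every instance that satisfies Assumption A with $g_0=h=0$. Then
\[
Q\ \ge\ c\Big(N+\frac{N}{\sqrt m}\cdot\frac{L\Delta}{\epsilon}\cdot\ell^{-38}\Big).
\]
The hard instances satisfy $\max_i\|\nabla g_i(z^0)\|\le(NdK)^C\sqrt\epsilon$.
\end{theorem}
We have not tried to reduce the power of $\ell$. The last sentence shows that TIER needs only $\mathcal O(\log(NdK))$ bits per coordinate on these instances. Theorems \ref{thm:upper} and \ref{thm:lower} therefore give the following.
\begin{corollary}
On instances of \eqref{eq:prob} with polynomially bounded initial gradients, for $d$ and $m$ above a polylogarithm and $m\le N$, the complexity of one-sample methods with $md$ bits is $\widetilde\Theta(N+NK/\sqrt m)$.
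\end{corollary}

Lemma \ref{lem:chain} also applies to a convex chain.
\begin{theorem}\label{thm:cvx}
Let $m\ge1$, $Cm\le\kappa\le N$ and $d\ge C\kappa^{6/5}\ln N$. Suppose a one-sample method with $md$ bits, under any fixed activation distribution, achieves $f(z)-f^*\le(f(z^0)-f^*)/\kappa$ with probability at least $2/3$ on every instance that satisfies Assumption B. Then
\[
Q\ge cN(\kappa/m)^{1/5}.
\]
\end{theorem}
Thus $\widetilde{\mathcal O}(N)$ evaluations require $m=\widetilde\Omega(\kappa)$, which matches the number of vectors in Proposition \ref{prop:cvx}.

\section{Connections and Comparisons with Existing Works}
Table \ref{tab} compares the nonconvex bounds. We add four comments.

\begin{table}[h]
\centering
\caption{Nonconvex problems with equal smoothness constants. Logarithms and the additive term $N$ are omitted.}\label{tab}
\begin{tabular}{lccc}
\hline
 & Points per activation & Stored vectors & Evaluations\\ \hline
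Proximal gradient & 1 & $\mathcal O(1)$ & $NK$\\
NESTT-G \cite{nestt} & 1 & $N$ & $NK$\\
Proximal SAGA \cite{reddi} & 1 & $N$ & $N^{2/3}K$\\
SPIDER, PAGE \cite{spider,page} & 2 & $\mathcal O(1)$ & $\sqrt NK$\\ \hline
TIER (Theorem \ref{thm:upper}) & 1 & $m$ & $NK/\sqrt m$\\
Lower bound (Theorem \ref{thm:lower}) & 1 & $m$ & $NK/\sqrt m$\\ \hline
\end{tabular}
\end{table}

\begin{enumerate}
\item[(1)] TIER matches the rate of proximal SAGA with $N^{2/3}$ vectors instead of $N$. At the other end, a one-sample method with polylogarithmically many vectors cannot improve on waiting for the full gradient by more than logarithms.
\item[(2)] The one-sample restriction is essential. If an agent may be evaluated twice, or if the center may choose whom to wake, the fourth row of the table applies. Our results say that the optimal rate can be bought with a second evaluation or with a nearly full table, and that one of the two is required.
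\item[(3)] Unequal constants $L_i$ with mean $\bar L$ can be handled by non-uniform activation. Split agent $i$ into $n_i=\lceil L_i/\bar L\rceil$ copies, $N'\le2N$ in all, each holding $N'g_i/(Nn_i)$. Theorem \ref{thm:upper} then holds with $L=\max(2\bar L,L_0)$. For very skewed constants the bound of \cite{nestt} can still be smaller.
\item[(4)] We do not determine the full trade-off in the strongly convex case, and do not claim that the exponent $1/5$ is tight. Exact local minimization, as in NESTT-E, is not covered by Definition \ref{def:model}. The lower bounds are worst-case statements: for linear predictors whose data are available free of charge, a table of scalars suffices.
\end{enumerate}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:var} and Theorem \ref{thm:upper}}
To cover rounding, we allow the update to use $v^r+\delta^r$ in place of $v^r$. Here $\|\delta^r\|\le\bar\delta$, the error $\delta^r$ is determined by the tiers read up to iteration $r$, and $v^r$ is the exact value along the actual trajectory. Write $D^r=z^{r+1}-z^r$ and $e^r=v^r-\nabla g(z^r)$.

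\medskip\noindent{\bf Step 1).} Let $j=j(r)<J$ and $r'=r-2^j$. The set $A_j$ read at iteration $r$ is a uniformly random subset of size $2^{J+j-1}\ge4^j$. Given this set, the $4^j$ reporting agents are independent and uniform on it. The set is used at no other iteration, so the set and the reporters are independent of all earlier reads, which determine $z^0,\dots,z^r$.

Hence $e^r=e^{r'}+\zeta^r$, where $\zeta^r$ has mean zero given the earlier reads. By the law of total variance and Cauchy--Schwarz,
\[
\E\|\zeta^r\|^2\le\Big(\frac1{|A_j|}+\frac1{4^j}\Big)L^2\,\E\|z^r-z^{r'}\|^2\le\frac{2L^2}{2^j}\sum_{q=r'}^{r-1}\E\|D^q\|^2 .
\]
The $\zeta^r$ are orthogonal, and $e^r=0$ when $j(r)=J$. The term $\zeta^r$ occurs exactly in $e^r,\dots,e^{r+2^j-1}$. For fixed $j$, the intervals $[r',r)$ are disjoint. Summing over the $J$ tiers proves Lemma \ref{lem:var}.

\medskip\noindent{\bf Step 2).} The optimality condition of the proximal step and the descent lemma for $g+g_0$ give
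\[
f(z^{r+1})\le f(z^r)-\Big(\frac1\beta-L\Big)\|D^r\|^2+\|e^r+\delta^r\|\,\|D^r\|
\le f(z^r)-\frac3{8\beta}\|D^r\|^2+\beta\|e^r\|^2+\beta\bar\delta^2 .
\]
Since $2JL^2\beta^2\le1/32$, summing and applying Lemma \ref{lem:var} yields
\begin{equation}\label{eq:move}
\sum_{r<\bar r}\E\|D^r\|^2\le4\beta\Delta+4\beta^2\bar r\bar\delta^2 .
\end{equation}
The proximal map is nonexpansive, so $\|\tilde\nabla f(z^r)\|\le\|D^r\|/\beta+\|e^r\|+\bar\delta$. Therefore
\[
\E\|\tilde\nabla f(z^{\hat r})\|^2\le\frac{13\Delta}{\beta\bar r}+16\bar\delta^2\le\frac\epsilon{10}\qquad\text{whenever }\bar\delta\le\sqrt\epsilon/20 .
\]

\medskip\noindent{\bf Step 3).} The tiers hold fewer than $2^{2J-1}\le m/2$ gradients. Since $|A_j|\le N/4$, filling tier $j$ takes at most $2|A_j|$ activations in expectation. Reading it takes $4^jN/|A_j|$. In $2^J$ iterations it is filled and read $2^{J-1-j}$ times, at total cost at most $4^J/2+N\le3N/2$. The full gradient costs at most $N(1+\ln N)$. So every $2^J>\sqrt m/2$ iterations cost $\mathcal O(N\log 2N)$, which gives the stated bound.

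\medskip\noindent{\bf Step 4).} Round all reports and averages to a grid of mesh $c\sqrt{\epsilon/d}/(J+1)$. Store $z^{r+1}$ through the argument $y$ of the proximal map, rounding $(y-z^0)/\beta$ to the same grid. Each $v^r$ involves at most $J+1$ reads, so $\bar\delta\le\sqrt\epsilon/20$.

By \eqref{eq:move}, with probability $0.99$ all iterates lie within $C\bar r\beta\sqrt\epsilon$ of $z^0$. On this event every stored number is bounded by a polynomial in $N$ and $\bar r$ times $G+\sqrt\epsilon$. Abort on overflow, or after twenty times the expected number of activations. By Markov's inequality the method succeeds with probability at least $0.9-0.01-0.05$. \QED

\subsection{Proof of Proposition \ref{prop:cvx}}
Xiao and Zhang \cite[Theorem 1]{xz} show that an epoch of Prox-SVRG, with stepsize $0.1/L$ and $q=\lceil100\kappa\rceil$ independent uniform indices, multiplies the expected gap by at most $0.85$. We simulate such an epoch exactly.

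Draw a list of $q$ independent uniform indices, and let $M$ be its largest multiplicity. Collect the full gradient at the snapshot, storing the gradients of the listed agents. After that, broadcast the current inner iterate. When an agent with $a$ unused positions in the list reports, accept with probability $a/M$, use one of those positions at random, and make the inner step.

The position used is uniform among the unused ones. So the list is processed in an independent uniformly random order, and the indices are independent and uniform. With $x$ positions left, the expected wait is $NM/x$. Since $q\le100N$, we have $\E M=\mathcal O(\log2N)$, and an epoch costs $\mathcal O(N\log^22N)$. \QED

\subsection{Proof of Lemma \ref{lem:window}}
We track what could be inferred if the variables of a random set of agents were revealed. Let $A$ be a uniformly random $r$-subset of $\{1,\dots,P\}$, independent of everything else. Write $\Sigma_E=\sum_{i\in E}\xi_i$, and define
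\[
\Xi=(V_s,A,W_A),\qquad Z=\E[\Sigma_{A^c}\mid\Xi],\qquad\Phi_s(r)=\E\|Z\|^2 .
\]
By (c), conditioning further on $(X,\xi_{i_0})$ makes the mean of $\Sigma_{A^c}$ equal to $\xi_{i_0}$ or $0$. Hence $\Phi_0(r)\le1$. We now bound $\Phi_{s+1}(r)$ for $P/2\le r\le3P/4$.

\medskip\noindent{\bf Step 1). One reply says little about its own noise.} Fix $A$ and $i\notin A$. Let $\gamma$ and $\nu$ be the densities of $\xi_i$ and $\omega_i$. Given $\Xi$ and $\xi_i$, the map $\omega_i\mapsto Y$ is a translation. By the chain rule,
\begin{align*}
\E\KL\big(\mathrm{law}(\xi_i\mid\Xi,Y)\,\|\,\gamma\big)
&\le\E\KL\big(\mathrm{law}(\xi_i,Y\mid\Xi)\,\|\,\gamma\otimes\nu\big)
=I(W_i;\Xi)+\E\ln\frac{\nu(\omega_i)}{\nu(Y)}\\
&\le I(W_i;\Xi)+\frac{\Psi\sqrt{d+1}}\Gamma+\frac{\Psi^2}{2\Gamma^2}\le I(W_i;\Xi)+\frac1P .
\end{align*}
The $W_i$ are independent, so $\sum_{i\notin A}I(W_i;\Xi)\le I(W_{A^c};V_s\mid W_A)\le B$. Any law with mean $a$ has divergence at least $n\|a\|^2/2$ from $\gamma$. With $\zeta_i=\E[\xi_i\mid\Xi,Y]$, we obtain
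\begin{equation}\label{eq:own}
\sum_{i\notin A}\E\|\zeta_i\|^2\le\frac{2(B+1)}n .
\end{equation}

\medskip\noindent{\bf Step 2). What it says about the others.} Let $i$ be uniform on $A^c$, and put
\[
a_i=\E[\xi_i\mid\Xi],\qquad Z^{+i}=\E[\Sigma_{A^c\setminus i}\mid\Xi,W_i],\qquad D=\E\|Z^{+i}-(Z-a_i)\|^2 .
\]
The set $A\cup\{i\}$ is a uniform $(r+1)$-subset, so $\E\|Z^{+i}\|^2=\Phi_s(r+1)$. Also $\E[Z^{+i}\mid\Xi,i]=Z-a_i$ and $\sum_{i\notin A}a_i=Z$. Hence
\begin{equation}\label{eq:others}
D=\Phi_s(r+1)-\E\|Z-a_i\|^2\le\Phi_s(r+1)-\Phi_s(r)+\frac2{P-r}\Phi_s(r).
\end{equation}

\medskip\noindent{\bf Step 3). The recursion.} Now let $i$ be the index in (b), and let $Z'=\E[\Sigma_{A^c}\mid\Xi,i,Y]$. Since $V_{s+1}$ is a function of $(\Xi,i,Y)$,
\[
\Phi_{s+1}(r)\le\E\|Z'\|^2=\Phi_s(r)+\E\|Z'-Z\|^2 .
\]
If $i\in A$, then $Y$ is determined by $(\Xi,i)$, and $Z'=Z$. If $i\notin A$, then $Y$ is determined by $(\Xi,i,W_i)$, and
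\[
Z'-Z=\E\big[Z^{+i}-(Z-a_i)\mid\Xi,i,Y\big]+(\zeta_i-a_i).
\]
The second case has probability $(P-r)/P\le1/2$, and $\E\|\zeta_i-a_i\|^2\le\E\|\zeta_i\|^2$. By Jensen's inequality and \eqref{eq:own}, $\E\|Z'-Z\|^2\le D+4(B+1)/(nP)$. Together with \eqref{eq:others}, this gives
\[
\Phi_{s+1}(r)\le\Phi_s(r+1)+\frac8P\,\Phi_s(r)+\frac{4(B+1)}{nP}.
\]

\medskip\noindent{\bf Step 4).} Let $r_0=\lceil P/2\rceil$, so that $r_0+k\le3P/4$. Let $\bar\Phi_s$ be the maximum of $\Phi_s(r)$ over $r_0\le r\le r_0+k-s$. Then $\bar\Phi_{s+1}\le(1+8/P)\bar\Phi_s+4(B+1)/(nP)$. As $k\le P/8$,
\[
\Phi_k(r_0)\le e\Big(1+\frac{4k(B+1)}{nP}\Big).
\]
Finally, the average of $\Sigma_{A^c}$ over $A$ is $(1-r_0/P)\sum_i\xi_i$, and $1-r_0/P\ge1/3$. By Jensen's inequality, the quantity in the lemma is at most $9\Phi_k(r_0)$. \QED

\subsection{Proof of Lemma \ref{lem:chain}}
Count the output as a last query, so that there are $Q\le kT/2$ steps. Include the random signs of the activated components in the seed. The indices $i_s$ are then independent and uniform on $\{1,\dots,P\}$.

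\medskip\noindent{\bf Step 1). An ideal run.} Keep a counter $t$, initially $1$. When a query $z$ satisfies $|\ip{u_t}{\rho_t(z)}|>1$, increase the counter by one. Then answer using $\psi_t$ for the current $t$. Stop if the counter reaches $T+1$.

The event that the counter equals $t$ before a given step, and on this event the query $(i,z)$, are determined without the data of later stages. Call the step {\it lucky} if $|\ip{u_s}{\rho_s(z)}|>1$ or $\chi|\ip{v_{is}}{\rho_s(z)}|>1$ for some $s>t$. By the Gaussian tail bound, some step is lucky with probability at most
\[
4QT\exp\big(-n/(2(1+\chi b)R^2)\big)\le0.01 .
\]
If no step is lucky and the counter never reaches $T+1$, then by C-(a) the ideal run is the real run, and the output satisfies $|\ip{u_T}{\rho_T(z)}|\le1$.

Let $\tau_t$ be the step at which the counter reaches $t$, with $\tau_1=0$. Call stage $t$ {\it short} if $\tau_{t+1}\le Q$ and $\tau_{t+1}-\tau_t<k$. If the counter reaches $T+1$, then at least $T/2$ stages are short. By Markov's inequality, it suffices to show that each stage is short with probability at most $1/20$. For $k=1$ no stage is short, so assume the other condition on $k$.

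\medskip\noindent{\bf Step 2). Recognizing a successful query.} Fix $t$, and drop it from $u_t$, $\xi_{it}$ and $v_{it}$. Cap the counter at $t$, and continue the method arbitrarily beyond step $Q$. Put $\tau=\min(\tau_t,Q)$ and $x_s=\rho_t(z_{\tau+s})$ for $1\le s\le k$, with $x_s=0$ if $\tau_t>Q$. If the stage is short, then $|\ip{x_s}u|>1$ for some $s$.

Draw a new $\xi_0\sim\mathcal N(0,I_n/n)$, and let $\tilde u=u+\xi_0$. Halt at the first $s$ with $|\ip{x_s}{\tilde u}|>1/2$, before the reply is given. In that case let $\hat x=\pm x_s$, with the sign that makes $\ip{\hat x}{\tilde u}>1/2$. Otherwise let $\hat x=0$. The $x_s$ are independent of $\xi_0$, so
\[
\E\max_s|\ip{x_s}{\xi_0}|\le\vartheta:=R\sqrt{2\ln(2k)/n}.
\]
Consequently
\begin{equation}\label{eq:short}
\Pr(\text{short})\le\Pr(\text{halt})+2\vartheta\le2\,\E\ip{\hat x}{\tilde u}+2\vartheta\le2\,\E\ip{\hat x}u+4\vartheta .
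\end{equation}

\medskip\noindent{\bf Step 3). Applying Lemma \ref{lem:window}.} Let $V_s$ consist of:
\begin{itemize}
\item the seed, the data of earlier stages, $u$ and $\tilde u$;
\item the time $\tau$, and the indices up to step $\tau+s$;
\item the halting step, if it has occurred, and the state of the method, frozen once we halt.
\end{itemize}
If $\tau_t>Q$, we record this in place of the halting step and freeze the state at once.

The variables $W$ are independent of the first item and of the whole index sequence. Given these, $V_s$ takes at most $2^S(NT)^2$ values. So (a) holds with $B=S+2\ln(NT)\le2S-1$. Condition (b) follows from Assumption C, because $\tau$ is a stopping time. Condition (c) holds because, up to step $\tau$, only the reply at step $\tau$ can involve stage $t$. With $\Sigma=\sum_{i=1}^P\xi_i$, we conclude that
\[
\E\|\E[\Sigma\mid V_k]\|^2\le25+400\,kS/(nN).
\]

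\medskip\noindent{\bf Step 4).} The Gaussian posterior mean $\bar u=\E[u\mid(v_i)_i,\tilde u]$ solves
\[
\bar u=\frac1b\sum_i(v_i-\bar u)+(\tilde u-\bar u).
\]
Thus $u$ and $\Sigma/\sqrt b+\xi_0$ have the same conditional mean. The capped run never tests $u$. So $\hat x$ is a function of $(v_i)_i$, of $\tilde u$, and of variables independent of $(u,\xi_0,\dots,\xi_P)$. It is also a function of $V_k$. Therefore
\[
\E\ip{\hat x}u=\frac{\E\ip{\hat x}\Sigma}{\sqrt b}+\E\ip{\hat x}{\xi_0}\le R\sqrt{\frac{25+400kS/(nN)}b}+\vartheta .
\]
By the conditions on $b$ and $n$, the right side of \eqref{eq:short} is at most $1/20$. \QED

\subsection{Reduction to Uniform Activation}\label{app:red}
Choose an even $N'$ with $N/4\le N'\le N/2$. The $N'$ least likely agents each have $p_i\le1/N'$. Give them the components of an $N'$-agent instance, multiplied by $N/N'$, and give the other agents the zero function. In the strongly convex case, first subtract $\frac\mu2\|z\|^2$ from the components, and afterwards add it to all $N$ of them. The objective is unchanged, and $L$ grows by a factor of at most $4$.

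A uniform activation $i$ of the small instance is passed on with probability $N'p_i$. Otherwise we draw one of the other agents in proportion to $p$, and its reply is known. This simulates the given method with the same memory and the same number of steps. So, at the cost of constants, we may assume that $N$ is even, that activation is uniform, and that $m,\kappa\le4N$.

\subsection{Some Key Properties of the Tree Function}
Let $\ell$ exceed a large absolute constant, and let $1\le H\le\ell$. Take a complete binary tree with heights $j=0,\dots,H-1$, whose leaves have height $0$. Number its $T=2^H-1$ nodes in post-order: left subtree, right subtree, then the node itself. These are the stages. Node $t$ has height $j_t$ and children $t^-$ (left) and $t^+$ (right).

We use one gate and one payoff function. The gate $\sigma(y)$ equals $0$ for $y\le1$, equals $\sin^2(\pi(y-1)/2)$ on $[1,2]$, and equals $1$ for $y\ge2$. Thus $\sigma'=\pi\sqrt{\sigma(1-\sigma)}$. The payoff $\theta$ is odd, with $\theta'(y)=\min\{1,(2-|y|/2)_+\}$. Thus $\theta(y)=y$ on $[-2,2]$, and $|\theta|\le3$.

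For $y\in\R^T$, write $\sigma_t=\sigma(y_t)$. Put $a_j=(11j+3)2^j$ and $c_j=a_{j-1}+4\cdot2^j$. Define $U_t=\theta(y_t)$ at a leaf, and at a node of height $j\ge1$ define
\begin{equation}\label{eq:tree}
U_t=(1-\sigma_{t^-})\,U_{t^-}+\sigma_{t^-}(1-\sigma_{t^+})\,(c_j+U_{t^+})+\sigma_{t^-}\sigma_{t^+}\,\big(2c_j+2^j\theta(y_t)\big).
\end{equation}
Let $U=U_T$. Holding the key of a node earns more than anything inside its subtree, and the keys below it may then be dropped.

\begin{lemma}\label{lem:tree}
Let $\lambda=1/(16\ell)$. Then:
\begin{enumerate}
\item[(i)] $|U|\le11\ell2^H$, all partial derivatives of $U$ are nonnegative, and $\sum_{t:\,j_t=j}\partial_tU\le80\ell2^j$ for each $j$.
\item[(ii)] If $y_T\le2$, there is a node $t$ with $\lambda y_t-2^{-j_t}\partial_tU\le-2\lambda$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} Since $a_j=2c_j+3\cdot2^j$, induction gives $-3\cdot2^j\le U_t\le a_j$ at height $j$. So the three quantities averaged in \eqref{eq:tree} increase by at least $2^j$ from each to the next, and they differ by at most $11\ell2^j$. It follows that
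\[
2^j\le\frac{\partial U_t}{\partial\sigma_{t^-}}\le11\ell2^j,\qquad\sigma_{t^-}2^j\le\frac{\partial U_t}{\partial\sigma_{t^+}}\le11\ell2^j .
\]
Let $\alpha_t\ge0$ be the coefficient of $U_t$ in $U$. These coefficients sum to at most $1$ on each level. The variable $y_t$ enters only through its own payoff and through its gate at the parent. Since $0\le\sigma'\le\pi/2$, this proves (i).

For (ii), put $\eta=4\lambda$ and walk down from the root. At an internal node $t$, move to $t^-$ if $\sigma_{t^-}<\eta$. Move to $t^+$ if $\sigma_{t^-}>1-\eta$ and $\sigma_{t^+}<\eta$. Otherwise stop. Every visited node has $y_t\le2$ and $\alpha_t\ge(1-\eta)^{2H}\ge1/2$. There are two ways to stop.

In the first, a child $s$ has $\sigma_s\in[\eta,1-\eta]$, and $\sigma_{t^-}>1-\eta$ if $s=t^+$. Then $y_s\le2$, and $\partial_sU\ge\frac12\cdot\frac34\cdot\pi\eta\cdot2^{j_s+1}\ge\eta2^{j_s}$. So $s$ satisfies (ii).

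In the second, $t$ is a leaf or both of its gates exceed $1-\eta$. If $y_t\ge-2$, then $\theta'(y_t)=1$ and $\partial_tU\ge\frac12\cdot\frac9{16}\cdot2^{j_t}\ge\eta2^{j_t}$. If $y_t<-2$, then $\lambda y_t<-2\lambda$. In both cases $t$ satisfies (ii). \QED

\subsection{Proof of Theorem \ref{thm:lower}}
{\bf Step 1). The term $N$.} Take $z^0=0$ and $g_i(z)=\frac L2\|z\|^2-Na\,1_{\{i=i^*\}}\ip{e_1}z$, with $i^*$ uniform and $a=\pm2\sqrt\epsilon$ at random. The gap is $2\epsilon/L\le\Delta$, and no point is $\epsilon$-stationary for both signs. In $N/10$ steps, agent $i^*$ appears with probability at most $0.1$, so the success probability is at most $0.6$. Hence $Q>N/10$.

We may therefore assume $K\ge\sqrt m\,\ell^{38}$. We apply Appendix \ref{app:red}, keeping the same $\ell$.

\medskip\noindent{\bf Step 2). The instance.} Let $H$ be the largest integer with $2^H\le K/(\sqrt m\,\ell^{13})$. Put $n=\lfloor d/\ell\rfloor$ and $R=\ell^4$. If $N\ge\ell^{24}$, set
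\[
b=\min\{m\ell^{10},N\ell^{-13}\},\qquad k=\lfloor Nb/(16m\ell^{10})\rfloor .
\]
Otherwise set $b=0$ and $k=1$. In both cases $k\ge N\ell^{-24}$. Since $S=md\le2m\ell n$, the numerical conditions of Lemma \ref{lem:chain} hold with $\chi=0$.

Split $z$ into blocks $z_0,\dots,z_{H-1}\in\R^n$, ignoring any remaining coordinates. Define
\[
w_j=2^{-j}z_j,\qquad\rho(w)=\frac w{\sqrt{1+\|w\|^2/R^2}},\qquad\rho_t(z)=\rho(w_{j_t}),\qquad y_t=\ip{u_t}{\rho_t(z)} .
\]
The Jacobian $\rho'$ is symmetric and $\mathcal O(1)$-Lipschitz. With $a=\|w\|^2/R^2$, its eigenvalues are $(1+a)^{-1/2}$ and $(1+a)^{-3/2}$. Hence
\begin{equation}\label{eq:rho}
\|\rho'\|\le1,\qquad\|\rho'(w)w\|\le R,\qquad\|\rho'(w)-I\|\le\tfrac32a,\qquad\|\rho(w)-w\|\le\tfrac12a\|w\| .
\end{equation}
Let $-G_i(z)$ be the function $U$ with every payoff $\theta(y_t)$ replaced by
\[
\theta(y_t)+\sqrt b\,\ip{\xi_{it}}{\rho_t(z)} .
\]
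Let $G_0(z)=\frac\lambda2\sum_j2^{-j}\|z_j\|^2$, and define the components by \eqref{eq:form}.

\medskip\noindent{\bf Step 3). Assumption C.} For $s\ge2$, the coefficient of the payoff of node $s$ contains the factor $\sigma_{s-1}$. Indeed, if $s$ is internal, then $s-1=s^+$. If $s$ is a leaf, then $s-1$ is the left sibling of the lowest right child on the path from $s$ to the root.

Suppose $|y_s|\le1$ for all $s\ge t$. Then the gates of these nodes vanish together with their derivatives, so the payoffs of the nodes $s>t$ contribute nothing. Near $z$, the payoff of node $t$ equals $\ip{v_{it}}{\rho_t(z)}$. Define $\psi_t$ from the function obtained by making these substitutions everywhere. Then C-(a) holds.

That function depends on $z$ only through the vectors $\rho(w_j)$. By \eqref{eq:rho}, $\|\psi_t\|$ is bounded, uniformly in $z$, by a polynomial in $N$ and $K$ times $(1+M)^2$, where $M$ is the largest norm among the $u_s$ and $\xi_{is}$. So C-(b) holds with $\Psi$ polynomial in $N$ and $K$.

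\medskip\noindent{\bf Step 4). Smoothness and gap.} Write $\bar\xi_t=P^{-1}\sum_i\xi_{it}$. Since $n\ge\ell^{11}$, Gaussian concentration shows that with probability at least $0.99$, for all $i,s,t$,
\begin{equation}\label{eq:good}
|\ip{u_s}{u_t}-1_{\{s=t\}}|\le\ell^{-4},\quad\|\xi_{it}\|\le2,\quad\|\bar\xi_t\|\le2/\sqrt P,\quad\|\omega_i\|\le2\Gamma\sqrt{d+1} .
\end{equation}
Assume this event, and put $A=C(\ell+\sqrt b\,R)$. Consider a node of height $j$ in the recursion for $G_i$, as a function of $z$. Second derivatives are understood almost everywhere.
\begin{itemize}
\item The three weights are nonnegative and sum to $1$. They have gradients $\mathcal O(2^{-j})$ and Hessians $\mathcal O(4^{-j})$.
\item The three quantities being averaged are bounded by $A2^j$.
\item The node's own payoff, multiplied by $2^j$, has gradient and Hessian at most $A$.
\end{itemize}
Let $B_j,B_j'\ge A$ bound the gradient and the Hessian at height $j$. By the product rule we may take
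\[
B_j=B_{j-1}+\mathcal O(A),\qquad B_j'=B_{j-1}'+\mathcal O\big(2^{-j}(B_{j-1}+A)\big).
\]
So $B_j=\mathcal O(A(j+1))$ and $B_j'=\mathcal O(A)$. Every component is therefore $L_*$-smooth with $L_*=\mathcal O(\sqrt m\,\ell^9)$.

The objective is $f=F-E$, where $F=G_0-U$. Here $E$ is given by the same recursion with $c_j=0$ and with payoffs $\sqrt b\,\ip{\bar\xi_t}{\rho_t(z)}$. The argument above, with $A=CR\sqrt{b/N}$, gives
\[
|E|\le2^H,\qquad\|\nabla E\|=\mathcal O\big(\ell R\sqrt{b/N}\big)=\mathcal O(\ell^{-3/2})\le\lambda/2 .
\]
In particular $f(0)-\inf f\le\Delta_*=\mathcal O(\ell2^H)$.

\medskip\noindent{\bf Step 5). The gradient is large until the last key is found.} Suppose $|y_T|\le1$. Take $t$ from Lemma \ref{lem:tree}(ii), and let $j=j_t$. Then
\[
\nabla_{z_j}F=\lambda w_j-\rho'(w_j)\,x,\qquad x=2^{-j}\sum_{s:\,j_s=j}(\partial_sU)\,u_s,\qquad\|x\|\le160\ell .
\]
If $\|w_j\|\ge240\ell/\lambda$, then $\|\nabla F\|\ge80\ell$. Otherwise $\|w_j\|^2/R^2=\mathcal O(\ell^{-4})$. Then \eqref{eq:rho}, \eqref{eq:good} and Lemma \ref{lem:tree} give
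\[
\ip{u_t}{\nabla_{z_j}F}=\lambda y_t-2^{-j}\partial_tU+\mathcal O(\ell^{-3})\le-2\lambda+\mathcal O(\ell^{-3}).
\]
In both cases $\|\nabla F\|\ge\lambda$, and so $\|\nabla f\|\ge\lambda/2=1/(32\ell)$.

\medskip\noindent{\bf Step 6). Scaling.} Replace each component $g_i(z)$ by $s\alpha\,g_i(z/s)$, with $\alpha=64\ell\sqrt\epsilon$ and $s=\alpha L_*/L$. The components become $L$-smooth. The gap is at most
\[
\alpha^2L_*\Delta_*/L=\mathcal O\big(\sqrt m\,\ell^{12}2^H\epsilon/L\big)\le\Delta .
\]
The squared gradient is at least $4\epsilon$ wherever $|y_T|\le1$. The bound on the initial gradients follows from \eqref{eq:good} and Step 3.

If $Q\le kT/2-1$, then by Lemma \ref{lem:chain} the method succeeds, conditionally on \eqref{eq:good}, with probability at most $0.11/0.99$. So it fails the guarantee on some fixed admissible instance. Finally, $kT\ge NK/(4\sqrt m\,\ell^{37})$, which proves the theorem. \QED

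\subsection{Proof of Theorem \ref{thm:cvx}}
{\bf Step 1). The instance.} Apply Appendix \ref{app:red}, and take $z^0=0$. Choose $C_1$ large and then $c_1$ small. Set
\[
T=\lfloor c_1(\kappa/m)^{1/5}\rfloor,\quad b=C_1mT^3,\quad k=\lfloor N/16\rfloor,\quad n=d,\quad R_0=16T^{3/2},\quad R=3R_0 .
\]
Let $\rho_t(z)=z$ if $\|z\|<R$, and $\rho_t(z)=0$ otherwise. Then $bT^2\le P/10^4$, and the numerical conditions of Lemma \ref{lem:chain} hold with $\chi=1$. With $\varphi(s)=\frac12(s-2)_+^2$, define the convex functions
\[
F_i(z)=\varphi\big(8T-\ip{v_{i1}}z\big)+\sum_{t=2}^T\varphi\big(\ip{u_{t-1}}z-\ip{v_{it}}z\big).
\]
Let $z^\circ$ be the shortest vector with $\ip{u_t}{z^\circ}=8T$ for all $t$. It is independent of the $\xi_{it}$. With probability at least $0.99$, all of the following hold:
\begin{itemize}
\item the matrices $[u_1,\dots,u_T]$ and $[\xi_{i1},\dots,\xi_{iT}]$ have singular values in $[1/2,2]$, so that $\|z^\circ\|\le R_0$;
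\item $\|\sum_t\bar\xi_t\|\le2\sqrt{T/P}$;
\item $\sqrt b\,|\ip{\xi_{it}}{z^\circ}|\le1$ for all $i$ and $t$.
\end{itemize}
On this event, with $A=16b$, each $F_i$ is $A$-smooth, $F_i(z^\circ)=0$, and $0\le F_i(z)\le A(R_0^2+\|z\|^2)$.

\medskip\noindent{\bf Step 2). A wall against distant queries.} Let $q(z)=2A(\|z\|^2-2R_0^2)$ and $\tau=AR_0^2$. Let $\phi(s)$ equal $(s+1)^2/4$ on $[-1,1]$, and $s_+$ elsewhere. In \eqref{eq:form}, take
\[
G_0=q+\frac\mu2\|z\|^2,\qquad G_i=\tau\,\phi\Big(\frac{F_i-q}\tau\Big),\qquad\mu=\frac1{32T^2}.
\]
The function $q+G_i$ is a smoothed maximum of $F_i$ and $q$. It is convex and at least $F_i$. On the event of Step 1, it equals $F_i$ for $\|z\|\le R_0$ and equals $q$ for $\|z\|\ge R$. Its Hessian is $\mathcal O(A+(AR_0)^2/\tau)=\mathcal O(b)$. So Assumption B holds, with condition number $\mathcal O(bT^2)\le\kappa$. Off this event, we set $\psi(i,z)=0$ for $\|z\|\ge R$ by definition.

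For $\|z\|<R$, under the conditions in C-(a), the terms of $F_i$ with index above $t$ have argument at most $2$. They vanish together with their gradients. Deleting them defines $\psi_t$, which we set to zero for $\|z\|\ge R$. So Assumption C holds with a finite $\Psi$.

\medskip\noindent{\bf Step 3). The gap.} On the event of Step 1 we have $0\le f^*\le f(z^\circ)\le\mu R_0^2/2=4T$, and $f(0)\le32T^2$. Suppose $|\ip{u_T}{\rho_T(z)}|\le1$. If $\|z\|\ge R$, then $f(z)\ge\mu R^2/2=36T$. Otherwise, apply Jensen's inequality over $i$ and $t$. The arguments of $\varphi$ telescope, and
\[
f(z)\ge T\varphi\Big(8-\frac{\ip{u_T}z}T-\frac{\sqrt b}T\Big\langle\sum_t\bar\xi_t,z\Big\rangle\Big)\ge T\varphi(6)=8T ,
\]
because $2\sqrt{bT/P}\,R=96T^2\sqrt{b/P}\le T$. In both cases
\[
f(z)-f^*\ge4T\ge\frac{f(0)-f^*}{8T}>\frac{f(0)-f^*}\kappa .
\]
As in the previous proof, Lemma \ref{lem:chain} gives $Q>kT/2-1\ge cN(\kappa/m)^{1/5}$. \QED

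\end{document}
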